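\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\SD}{\mathcal S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Solving the non-self-adjoint inverse Sturm-Liouville problem\\ with a singular potential for all admissible spectral data}
\end{center}
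\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} For the Sturm-Liouville operator with a complex potential of class $W_2^{-1}$, the known characterizations of the spectral data require a linear main equation to be uniquely solvable at every point of the interval. We prove that this requirement can fail only at finitely many points, and that it can be dropped if the potential is allowed to have poles $\nu(\nu+1)(x-a)^{-2}$ at those points. The standard asymptotics, together with the nonvanishing of the leading weight numbers, then become necessary and sufficient for solvability. The solution is unique, and the eigenvalues may be multiple. The poles are the zeros of a finite determinant, and the defect of the main equation at a pole equals $\lceil\nu/2\rceil$. Almost every change of a suitable finite set of weight numbers removes all the poles.

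\medskip

{\bf Keywords:} inverse spectral problems; non-self-adjoint Sturm-Liouville operator; singular potential; Darboux transformation; method of spectral mappings.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B09 34B24 34L40

\vspace{1cm}

\section{Introduction}

The subject of this paper is the solvability of inverse spectral problems for non-self-adjoint Sturm-Liouville operators. For real potentials, the sequences that occur as spectral data are described explicitly: apart from obvious structural properties, only asymptotic formulas are required. This is classical for square integrable potentials (see \cite{FY01, PT87}) and was extended to distributional potentials in \cite{HM03, B21}. For complex potentials, every characterization known to us contains one more condition, which is not explicit. Our aim is to explain what this condition means and to dispense with it.

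Let $\sigma$ be a complex-valued function, $H\in\mathbb C$, and $y^{[1]}:=y'-\sigma y$. The equation $-y''+qy=\la y$ with $q=\sigma'$ is written as
\begin{equation}\label{eqv}
\ell y:=-(y^{[1]})'-\sigma y^{[1]}-\sigma^2y=\la y,
\end{equation}
where $y$ and $y^{[1]}$ are locally absolutely continuous. It is considered with the boundary conditions
\begin{equation}\label{bc}
y^{[1]}(0)=0,\qquad y^{[1]}(\pi)+Hy(\pi)=0.
\end{equation}
Let $\vv(x,\la)$, $S(x,\la)$, $\Psi(x,\la)$ be the solutions of \eqref{eqv} such that
$$
\vv(0)=S^{[1]}(0)=\Psi(\pi)=1,\qquad \vv^{[1]}(0)=S(0)=0,\qquad \Psi^{[1]}(\pi)=-H.
$$
The eigenvalues $\{\la_n\}_{n\ge0}$ are the zeros of $\Delta(\la):=\vv^{[1]}(\pi,\la)+H\vv(\pi,\la)$. We count them with multiplicities and give consecutive numbers to equal ones. The {\it Weyl function} is $M(\la):=-\Psi(0,\la)/\Delta(\la)$. If $\la_n=\dots=\la_{n+m-1}$ has multiplicity $m$, then, following \cite{But07}, we write the principal part of $M$ at this point as
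\begin{equation}\label{pp}
\sum_{k=0}^{m-1}\frac{\al_{n+k}}{(\la-\la_n)^{k+1}}.
\end{equation}
The coefficients $\al_n$ are the {\it weight numbers}, and $\SD=\{\la_n,\al_n\}_{n\ge0}$ are the {\it spectral data}. For $\sigma\in L_2(0,\pi)$ and a simple eigenvalue, $\al_n^{-1}=\int_0^\pi\vv^2(x,\la_n)\,dx$.

Bondarenko \cite[Theorem~5.9]{B21} characterized the spectral data for complex $\sigma\in L_2(0,\pi)$ and simple spectrum. Besides the asymptotics and the inequalities $\al_n\ne0$, her theorem requires the operator $I+\tilde R(x)$ of the main equation to be invertible {\it for every} $x\in[0,\pi]$ (see Proposition~\ref{prop:B} below). Conditions of the same kind appear in \cite{FY01, Tk02, But07, AHM08, BSY13}, where multiple eigenvalues and other types of data are also treated, and in the recent papers \cite{B24, B26}. The invertibility has been verified for special classes of data, for instance, for real eigenvalues and weight numbers lying in a sector of angle less than $\pi$ \cite{B24}. It is also known that a single spectrum is restricted only by its asymptotics \cite{AHM08}.

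Within the class $\sigma\in L_2(0,\pi)$, the invertibility condition cannot be omitted (cf.\ \cite[Section~1.6]{FY01}). Take $\la_n=n^2$ for $n\ge0$, $\al_n=2/\pi$ for $n\ge1$, and $\al_0=1/\pi-1/a$, where $0<a<\pi$. The main equation degenerates at $x=a$, and elsewhere it gives
$$
\sigma(x)=-\frac{2}{x-a}-\frac1a,\qquad \vv(x,\la)=\cos\rho x-\frac{\sin\rho x}{\rho(x-a)},\qquad \la=\rho^2.
$$
We shall show that, for arbitrary complex data, nothing worse than finitely many singularities of this kind can occur. Since $\sigma$ is not analytic, we have to say how solutions are continued through them.

Let $a\in\mathbb R$, $t:=x-a$, let $\nu\ge0$ be an integer, and suppose that
\begin{equation}\label{pole}
\sigma(x)+\frac{\nu(\nu+1)}{t}\in L_2\quad\text{in a neighborhood of } a.
\end{equation}
Two solutions $\chi(x,\la)$, $\theta(x,\la)$ of \eqref{eqv} in a punctured neighborhood of $a$ form a {\it Frobenius pair} if they and their quasi-derivatives are entire in $\la$ and
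\begin{equation}\label{frob}
\chi=t^{-\nu}(1+o(1)),\qquad \theta=t^{\nu+1}(1+o(1)),\qquad \partial_\la^{\nu+1}\chi=o(t^{\nu+1}),\qquad x\to a,
\end{equation}
uniformly for $\la$ in compact sets. Such pairs always exist, and Lemma~\ref{lem:app} describes all of them.

\begin{defin}\label{def:poles}
An {\it equation with poles} is given by a set $Z\subset\mathbb R$ without finite limit points, by integers $\nu(a)\ge1$, $a\in Z$ (the {\it indices}), by a function $\sigma\in L_{2,loc}(\mathbb R\setminus Z)$ satisfying \eqref{pole} with $\nu=\nu(a)$ at each $a\in Z$, and by a Frobenius pair at each $a\in Z$. Its {\it solutions} are the solutions of \eqref{eqv} on $\mathbb R\setminus Z$ which near each $a\in Z$ have the form $c_1\chi+c_2\theta$ with the same constants on both sides of $a$. We put $\nu(x):=0$ for $x\notin Z$.

A {\it problem with poles} $L$ is the boundary value problem \eqref{bc} for such an equation with a finite set $Z\subset(0,\pi)$. It is {\it pole-free} if $Z=\varnothing$.
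\end{defin}

The values of $\sigma$ outside $[0,\pi]$ play no role for $L$. We identify two problems if they have the same poles and the same solutions on $[0,\pi]$, and if each condition in \eqref{bc} selects the same solutions for both. Since the solutions determine $\sigma'$ off the poles, the only freedom left in $(\sigma,H)$ is to add a constant to $\sigma$ to the right of a pole and the same constant to $H$. The pole-free problems are exactly those of \cite{B21}. The spectral data of a problem with poles are defined as above.

\begin{ip}\label{ip:1}
Find a problem with poles that has the given spectral data $\SD$.
\end{ip}

Our main result, Theorem~\ref{thm:nsc}, states that Inverse Problem~\ref{ip:1} is solvable if and only if $\SD$ has the standard asymptotics and the last coefficient in each sum \eqref{pp} is nonzero. The solution is unique. Theorem~\ref{thm:det} shows that the poles are precisely the points where $I+\tilde R(x)$ is not invertible, and it replaces this operator by a finite determinant. Theorem~\ref{thm:gen} shows that the problem is generically solvable in the original class $\sigma\in L_2(0,\pi)$. It also shows that every problem with poles is a limit of pole-free ones, so Definition~\ref{def:poles} describes a natural completion of that class. Corollary~\ref{cor:two} gives the corresponding characterization of two spectra.

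Several ingredients come from earlier work. We use the Darboux transformation \cite{Crum55} and double commutation \cite{GT96}. Their action on inverse square singularities at the endpoints was exploited in \cite{AHM07, Gul20}. Treating a small tail of the data first and finitely many terms afterwards is a device from \cite{PT87}. Matching at an interior singularity by means of Frobenius-type solutions goes back to Yurko \cite{Yur97}. The closest analogs of Theorem~\ref{thm:nsc} known to us belong to the Hermitian indefinite theory, where finitely many interior singularities and interface parameters also arise \cite{LLS04, LW09, KW10}. That theory rests on Pontryagin spaces, which are not available for general complex data. For meromorphic potentials, the orders $\nu(\nu+1)/2$ are familiar from the theory of tau-functions \cite{SW85}, and Grinevich and Novikov \cite{GN14} found that a pole contributes $\lceil\nu/2\rceil$ negative squares to an indefinite inner product. Here neither symmetry nor smoothness is assumed.

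In Section~2, we show that Darboux transformations preserve the class of equations with poles and deduce the asymptotics of the spectral data. Uniqueness is proved in Section~3. In Section~4, the inverse problem is reduced to a finite linear system, whose degeneracy is then studied. Section~5 contains the main theorems and a reconstruction algorithm. Frobenius pairs are constructed in the Appendix.

\section{Preliminaries}

We use the following {\bf notations}.

\begin{itemize}
\item $\la=\rho^2$, $\tau:=\operatorname{Im}\rho$, and $\rho_n:=\sqrt{\la_n}$ with $\arg\rho_n\in[-\frac\pi2,\frac\pi2)$.
\item $C$ stands for positive constants and $\{\varkappa_n\}$ for sequences in $l_2$. Both may change from place to place.
\item $\varkappa_b(\rho)$ stands for scalar or matrix functions of the form
$$
\int_{-b}^bf(s)e^{i\rho s}\,ds+O(|\rho|^{-1}e^{|\tau|b}),\qquad |\rho|\to\iy,\quad f\in L_2(-b,b).
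$$
Such a function is $o(e^{|\tau|b})$. For fixed $R$, the maxima of the modulus of the integral over the discs $|\rho-n|\le R$ form a sequence of $l_2$-norm at most $C\|f\|_{L_2}$ (the Plancherel-P\'olya inequality).
\item $\vec y:=(y,y^{[1]})^T$ and $\langle y,z\rangle:=yz^{[1]}-y^{[1]}z=yz'-y'z$.
\end{itemize}

Equation \eqref{eqv} is equivalent to the system
$$
\vec y\,'=A\vec y,\qquad A=\begin{bmatrix}\sigma&1\\-\sigma^2-\la&-\sigma\end{bmatrix}.
$$
If $\ell u=\mu u$ and $\ell y=\la y$, then $\langle u,y\rangle'=(\mu-\la)uy$. Suppose that $\langle y,z\rangle$ has a finite one-sided limit $\omega$ at $a$. Integration of $(z/y)'=\langle y,z\rangle/y^2$ shows that
\begin{equation}\label{W}
\omega=(2\nu+1)\beta\ \ \text{if } y\sim t^{-\nu},\ z=(\beta+o(1))t^{\nu+1};\qquad
\omega=0\ \ \text{if } y\sim z\sim t^{\nu+1}.
\end{equation}
In particular, $\langle\chi,\theta\rangle=2\nu+1$ on both sides of a pole. Therefore an equation with poles has a {\it transfer matrix} $T(x,x_0,\la)$, $x,x_0\notin Z$, which maps $\vec y(x_0)$ to $\vec y(x)$, is entire in $\la$, and has determinant $1$. By a {\it fundamental matrix} we mean a matrix $Y(x,\la)=[\vec y_1,\vec y_2]$ formed by two solutions, entire in $\la$, with $\det Y=1$.

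At a point $a\notin Z$, the solutions with $\vec\chi(a)=(1,0)^T$ and $\vec\theta(a)=(0,1)^T$ form a Frobenius pair with $\nu=0$. Indeed, $z(a)=0$ and $z'=\sigma z+z^{[1]}$ imply $z=(z^{[1]}(a)+o(1))t$, and this applies to $z=\theta$ and $z=\partial_\la\chi$. Conversely, by Lemma~\ref{lem:app}, matching by an arbitrary pair with $\nu=0$ means that $y$ is continuous and $y^{[1]}$ has a jump $cy(a)$, where $c$ is a constant. The jump disappears when $c$ is added to $\sigma$ for $x>a$. Thus a ``pole of index zero'' can always be turned into an ordinary point. Note also that the zeros of a nontrivial solution have no finite limit points, in view of \eqref{frob}.

\begin{lem}\label{lem:dar}
Let $u\not\equiv0$ be a solution of an equation with poles for $\la=\mu$, and let $X$ be the union of $Z$ and the set of zeros of $u$. There is an equation with poles, with the indices
$$
\hat\nu(a)=\begin{cases}\nu(a)+1,&\text{if } u(x)\to0\text{ as } x\to a,\\ \max\{\nu(a)-1,0\}&\text{otherwise},\end{cases}
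$$
whose solutions for $\la\ne\mu$ are exactly the functions $\hat y=\langle u,y\rangle/u$, where $y$ solves the original equation. On $\mathbb R\setminus X$,
\begin{equation}\label{D}
\vec{\hat y}=\mathcal D\vec y,\qquad \mathcal D(x,\la)=\begin{bmatrix}-v&1\\ \mu-\la-vw&w\end{bmatrix},\qquad v=\frac{u^{[1]}}{u},
\end{equation}
where $w-v$ is locally constant. In particular, $\det\mathcal D=\la-\mu$ and $\mathcal D(x,\mu)\vec u=0$.
\end{lem}

\begin{proof}
Put $\hat\sigma:=\sigma-2u'/u=-\sigma-2v$ and $\zeta:=\la-\mu$. Using $v'=-(\sigma+v)^2-\mu$, one checks that, on $\mathbb R\setminus X$, the function $\hat y=y^{[1]}-vy$ satisfies $\hat y'-\hat\sigma\hat y=-\zeta y+v\hat y$ and solves \eqref{eqv} with $\hat\sigma$ in place of $\sigma$. This gives \eqref{D} with $w=v$.

Let $a\in X$ and $\nu=\nu(a)$. Multiplying $u$ by a constant and, if necessary, replacing $\chi$ by $\chi+c\theta$, we may assume that either $u=\theta(\cdot,\mu)$, or $\nu\ge1$ and $u=\chi(\cdot,\mu)$. By Lemma~\ref{lem:app}, $\hat\sigma$ satisfies \eqref{pole} with the index $\nu+1$ in the first case and $\nu-1$ in the second. It remains to show that suitable multiples of the images of $\chi$ and $\theta$ form a Frobenius pair.

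{\it Case $u=\theta(\cdot,\mu)$.} By \eqref{W}, the images of $-\chi/(2\nu+1)$ and $-(2\nu+3)\theta/\zeta$ are
$$
\hat\chi=\frac1u\Bigl(1+\frac{\zeta}{2\nu+1}\int_a^xu\chi\,ds\Bigr),\qquad
\hat\theta=\frac{2\nu+3}{u}\int_a^xu\theta\,ds.
$$
Hence $\hat\chi\sim t^{-\nu-1}$ and $\hat\theta\sim t^{\nu+2}$. By \eqref{frob} and Cauchy's estimates, $\partial_\la^{\nu+2}(\zeta\chi)=o(t^{\nu+1})$, so $\partial_\la^{\nu+2}\hat\chi=o(t^{\nu+2})$.

{\it Case $u=\chi(\cdot,\mu)$.} The images of $(2\nu-1)\chi/\zeta$ and $\theta/(2\nu+1)$ are
$$
\hat\chi=\frac{(2\nu-1)\langle u,\chi\rangle}{\zeta u},\qquad
\hat\theta=\frac1u\Bigl(1-\frac{\zeta}{2\nu+1}\int_a^xu\theta\,ds\Bigr).
$$
Clearly, $\hat\theta\sim t^\nu$. Since $(\langle u,\chi\rangle/\zeta)'=-u\chi\sim-t^{-2\nu}$, we get $\hat\chi\sim t^{1-\nu}$. Next, Lemma~\ref{lem:app} yields
$$
\langle u,\partial_\la^{\nu+1}\chi\rangle'=-u\bigl(\zeta\,\partial_\la^{\nu+1}\chi+(\nu+1)\partial_\la^\nu\chi\bigr)=O(1).
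$$
So $\langle u,\partial_\la^{\nu+1}\chi\rangle$ has one-sided limits at $a$. They vanish by \eqref{frob} and \eqref{W}, and therefore this Wronskian is $O(t)$. Consequently,
$$
\partial_\la^\nu\frac{\langle u,\chi\rangle}{\zeta}=\int_0^1s^\nu\langle u,\partial_\la^{\nu+1}\chi(\cdot,\mu+s\zeta)\rangle\,ds=O(t),
$$
and $\partial_\la^\nu\hat\chi=O(t^{\nu+1})=o(t^\nu)$.

In both cases the estimates are uniform for $\la$ in compact sets. The new functions and their quasi-derivatives are entire because $\mathcal D(x,\mu)\vec u=0$. Finally, we turn the points of $X$ with $\hat\nu=0$ into ordinary points by adding a locally constant function to $\hat\sigma$. This changes $w$ by a locally constant function.
\end{proof}

\begin{lem}\label{lem:T}
Let $Z$ be finite, $x,x_0\notin Z$, and $b:=x-x_0\ge0$. Then
\begin{equation}\label{T}
\Gamma^{-1}T(x,x_0,\la)\Gamma=e^{\rho bJ}+\varkappa_b(\rho),\qquad \Gamma:=\diag(1,\rho),\quad J:=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
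\end{equation}
\end{lem}

\begin{proof}
For $Z=\varnothing$ this is standard, and we recall the argument. We have $\Gamma^{-1}A\Gamma=\rho J+\sigma\Sigma+O(\rho^{-1}\sigma^2)$, where $\Sigma=\diag(1,-1)$ anticommutes with $J$. If the last term is dropped, the $k$-th term of the Picard series ($k\ge1$) is
$$
\int_{x_0<t_k<\dots<t_1<x}\sigma(t_1)\cdots\sigma(t_k)\,e^{\rho sJ}\Sigma^k\,dt_1\dots dt_k,\qquad s=(x-t_1)-(t_1-t_2)+\dots\pm(t_k-x_0).
$$
Taking $s$ as a variable in place of $t_1$, we write it as $\int_{-b}^bf_k(s)e^{\rho sJ}\Sigma^k\,ds$, where $\|f_k\|_{L_2}\le\|\sigma\|_{L_2}\|\sigma\|_{L_1}^{k-1}/(k-1)!$ and the norms of $\sigma$ are taken on $(x_0,x)$. By Gronwall's inequality, the dropped term contributes $O(|\rho|^{-1}e^{|\tau|b})$.

Now use induction on the largest index. Let $y_1,y_2$ be independent solutions for $\la=0$, and put $u=y_1+cy_2$. If $u$ has a zero in $\mathbb R\setminus Z$, then $c$ is a value of the function $-y_1/y_2$. This function is locally absolutely continuous on its domain, so its range has planar measure zero. For each pole, at most one value of $c$ makes $u$ a multiple of $\theta$. Hence, for almost every $c$, Lemma~\ref{lem:dar} lowers all the positive indices by one, and $X=Z$. Then $T=\mathcal D(x,\la)^{-1}\hat T\mathcal D(x_0,\la)$, where $\hat T$ satisfies \eqref{T}. Since $\Gamma^{-1}\mathcal D\Gamma=\rho(J+O(\rho^{-1}))$ and $J$ commutes with $e^{\rho bJ}$, the matrix $T$ satisfies \eqref{T} too.
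\end{proof}

For a problem with poles and fixed $x\in[0,\pi]\setminus Z$, Lemma~\ref{lem:T} gives
\begin{equation}\label{asy}
\begin{gathered}
\vv=\cos\rho x+\varkappa_x(\rho),\qquad \vv^{[1]}=-\rho(\sin\rho x+\varkappa_x(\rho)),\qquad \Delta=-\rho(\sin\rho\pi+\varkappa_\pi(\rho)),\\
\Psi=\cos\rho(\pi-x)+\varkappa_{\pi-x}(\rho),\qquad \Psi^{[1]}=\rho(\sin\rho(\pi-x)+\varkappa_{\pi-x}(\rho)).
\end{gathered}
\end{equation}
Since $\Delta=\langle\Psi,\vv\rangle=-\Psi^{[1]}(0,\la)$, the {\it Weyl solution} $\Phi:=-\Psi/\Delta$ equals $S+M\vv$.

\begin{defin}
A sequence $\SD=\{\la_n,\al_n\}_{n\ge0}$ of complex numbers, in which equal $\la_n$ are consecutive, is {\it admissible} if the following conditions hold:

\smallskip

(i) $\al_{n+m-1}\ne0$ for each maximal group $\la_n=\dots=\la_{n+m-1}$, $m\ge1$;

\smallskip

(ii) $\rho_n=n+\varkappa_n$ and $\al_n=\frac2\pi+\varkappa_n$.

\smallskip

\noindent It is {\it simple} if, in addition, the numbers $\la_n$ are distinct.
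\end{defin}

\begin{lem}\label{lem:nec}
The spectral data of a problem with poles are admissible, and $M(\la)$ is the sum of its principal parts \eqref{pp}.
\end{lem}

\begin{proof}
The functions $\Psi(0,\la)$ and $\Delta(\la)=-\Psi^{[1]}(0,\la)$ have no common zeros, which gives (i). By \eqref{asy} and Rouch\'e's theorem, for large $n$ the disc $|\la|<(n+\frac12)^2$ contains $n+1$ eigenvalues, and the disc $|\rho-n|<\frac14$ contains exactly one number $\rho_n$. The equality $\sin\rho_n\pi=\varkappa_\pi(\rho_n)$ yields $\rho_n=n+\varkappa_n$. Further, for large $n$,
\begin{equation}\label{res}
\al_n-\frac2\pi=\frac1{\pi i}\oint_{|\rho-n|=1/4}\bigl(\rho M(\rho^2)-\cot\rho\pi\bigr)\,d\rho.
\end{equation}
By \eqref{asy}, the maxima of the modulus of the integrand form a sequence in $l_2$. Finally, $M=O(n^{-1})$ on the circles $|\rho|=n+\frac12$, so Cauchy's formula gives the expansion of $M$.
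\end{proof}

\section{Uniqueness}

The standard argument of the method of spectral mappings (see \cite{FY01, B21}) applies away from the poles. Objects related to a second problem $L^*$ are marked by an asterisk.

\begin{thm}\label{thm:uniq}
Two problems with poles $L$ and $L^*$ that have the same spectral data coincide.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:nec}, $M\equiv M^*$. Fix $x\in[0,\pi]\setminus(Z\cup Z^*)$. The matrix
$$
P:=[\vec\vv,\vec\Phi]\,[\vec\vv^{\,*},\vec\Phi^*]^{-1}=[\vec\vv,\vec S]\,[\vec\vv^{\,*},\vec S^*]^{-1}
$$
is entire in $\la$. Its first row is
$$
P_{11}=\vv\Phi^{*[1]}-\Phi\vv^{*[1]},\qquad P_{12}=\Phi\vv^*-\vv\Phi^*.
$$
By \eqref{asy}, $P_{11}\to1$ and $P_{12}\to0$ on the circles $|\rho|=n+\frac12$, $n\to\iy$. Hence $P_{11}\equiv1$ and $P_{12}\equiv0$, so $\vv=\vv^*$, $S=S^*$, and $\Phi=\Phi^*$. Thus the two equations have the same solutions. They have the same poles, because the poles are the points near which some solution is unbounded. The equalities $\vv=\vv^*$ and $\Phi=\Phi^*$ show that the boundary conditions select the same solutions.
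\end{proof}

\section{Main equation}

In this section, we first recall the main equation of \cite{B21} and use it for data close to those of the zero potential. We then add an arbitrary rational function to the Weyl function of the problem so obtained. This leads to a finite linear system, and we determine where and how it degenerates.

The model problem with $\sigma=0$, $H=0$ has the spectral data $\tilde\SD=\{n^2,\tilde\al_n\}$, where $\tilde\al_0=1/\pi$ and $\tilde\al_n=2/\pi$ for $n\ge1$. Let $\SD$ be a simple admissible sequence. Denote by $B$ the Banach space of sequences $f=\{f_{n0},f_{n1}\}_{n\ge0}$ such that $|f_{n0}|\le C$ and $|f_{n0}-f_{n1}|\le C|\rho_n-n|$ for all $n$, the norm being the least such $C$. For $g\in L_2(0,x)$, put $\hat g(\rho):=\int_0^xg(s)\cos\rho s\,ds$. Define the operators $\mathcal A_x\colon L_2(0,x)\to B$ and $\mathcal K_x\colon B\to L_2(0,x)$ by
$$
\mathcal A_xg:=\{\hat g(\rho_n),\hat g(n)\}_{n\ge0},\qquad
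(\mathcal K_xf)(s):=\sum_{k=0}^\iy(\al_kf_{k0}\cos\rho_ks-\tilde\al_kf_{k1}\cos ks).
$$
They are bounded, because $\cos\rho_ks=\cos ks-(\rho_k-k)s\sin ks+O(|\rho_k-k|^2)$. The operator of the main equation in \cite{B21} is $I+\tilde R(x)$, where $\tilde R(x)=\mathcal A_x\mathcal K_x$.

\begin{prop}[{\cite[Theorem~5.9]{B21}}]\label{prop:B}
A simple admissible sequence is the spectral data of a pole-free problem if and only if $I+\tilde R(x)$ has a bounded inverse in $B$ for each $x\in[0,\pi]$.
\end{prop}

Put $F_x:=\mathcal K_x\mathcal A_x$. The operators $I+\tilde R(x)$ and $I+F_x$ are boundedly invertible simultaneously, and their kernels have the same dimension. Parseval's equality for the cosines gives
\begin{equation}\label{form}
\int_0^xh\,(I+F_x)g\,ds=\sum_{n=0}^\iy\al_n\hat g(\rho_n)\hat h(\rho_n),\qquad g,h\in L_2(0,x).
\end{equation}
This formula defines $F_x$ for any sequence satisfying (ii) and shows that $F_x$ is the compression of $F_\pi$ to $L_2(0,x)$. For two such sequences, the Plancherel-P\'olya inequality and Cauchy's estimates give
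\begin{equation}\label{lip}
\|F_\pi-F_\pi^*\|\le C\dist(\SD,\SD^*),\qquad \dist(\SD,\SD^*):=\Bigl(\sum_{n=0}^\iy(|\rho_n-\rho_n^*|+|\al_n-\al_n^*|)^2\Bigr)^{1/2},
\end{equation}
where $C$ depends only on the distances of $\SD$ and $\SD^*$ from $\tilde\SD$. If $\SD^*$ agrees with $\tilde\SD$ for large $n$, then $F_\pi^*$ has finite rank. Hence $F_\pi$ is compact.

\begin{lem}\label{lem:small}
There is $\delta>0$ such that every sequence $\SD^0$ with $\dist(\SD^0,\tilde\SD)<\delta$ is the spectral data of a pole-free problem $L^0$. For this problem,
\begin{equation}\label{pars}
\int_0^\pi gh\,ds=\sum_{n=0}^\iy\al_n^0\,g^0(\la_n^0)\,h^0(\la_n^0),\qquad g^0(\la):=\int_0^\pi g(s)\vv^0(s,\la)\,ds,
\end{equation}
for all $g,h\in L_2(0,\pi)$. If $g\ne0$ vanishes near $\pi$, then $g^0(\la_n^0)\ne0$ for infinitely many $n$.
\end{lem}

\begin{proof}
For small $\delta$, the sequence $\SD^0$ is simple, and the corresponding operators $F_x$ have norm less than $1$ by \eqref{lip}. So Proposition~\ref{prop:B} applies. Moreover, $\sum_n|\hat g(\rho_n^0)-\hat g(n)|^2\le C\delta^2\|g\|^2$, so $\{\cos\rho_n^0s\}$ is a Riesz basis in $L_2(0,\pi)$. By \cite{HM04} (see also \cite[Theorem~2.1]{B21}),
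\begin{equation}\label{trans}
\vv^0(x,\la)=\cos\rho x+\int_0^x\mathscr K(x,s)\cos\rho s\,ds
\end{equation}
with a square integrable kernel $\mathscr K$. This Volterra transformation is invertible, so $\{\vv^0(\cdot,\la_n^0)\}$ is also a Riesz basis. Since $\al_n^0\int_0^\pi\vv^0(s,\la_n^0)\vv^0(s,\la_k^0)\,ds$ equals $1$ for $n=k$ and $0$ otherwise, \eqref{pars} follows. The last assertion holds because finitely many eigenfunctions with distinct eigenvalues are linearly independent on any interval.
\end{proof}

Fix such a problem $L^0$, extend $\sigma^0$ by zero to $\mathbb R$, and put $Y^0:=[\vec\vv^{\,0},\vec S^0]$. Let $r(\la)$ be a rational function with $r(\iy)=0$. Let $Q$ be a monic polynomial of degree $p$ such that $Qr$ is a polynomial, and put $U_r:=\left[\begin{smallmatrix}1&-r\\0&1\end{smallmatrix}\right]$.

An equation with poles, together with a fundamental matrix $Y$, is called an {\it $r$-transform} of $L^0$ if, for $x$ outside a set without finite limit points,
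\begin{equation}\label{P}
Y=PY^0U_r,\qquad P(x,\la)\text{ is rational in }\la,\qquad P(x,\iy)=\begin{bmatrix}1&0\\\eta(x)&1\end{bmatrix}
\end{equation}
with some $\eta(x)$. In this case $QP$ is entire, hence a polynomial of degree at most $p$. For each $\la$, it is locally absolutely continuous in $x\in\mathbb R\setminus Z$. Therefore \eqref{P} holds for all $x\notin Z$, and the coefficients of $QP$ are locally absolutely continuous there. In this section we write $Y=[\vec\vv,\vec S]$ without assuming any initial conditions.

\begin{lem}\label{lem:ex}
An $r$-transform exists for every $r$. From a given $r$-transform, an $(r+\frac{c}{\la-\mu})$-transform can be obtained by two applications of Lemma~\ref{lem:dar}.
\end{lem}

\begin{proof}
Let $Y$ be any fundamental matrix, and let $\Pi(\la)$ be a polynomial matrix with $\det\Pi(\mu)=0$. Choose a constant matrix $V$ with $\det V=1$ whose first column is annihilated by $\Pi(\mu)$. Then $\Pi V=\Pi_1\diag(\la-\mu,1)$ with a polynomial matrix $\Pi_1$. Apply Lemma~\ref{lem:dar} with $\vec u$ equal to the first column of $Y(x,\mu)V$. The matrix
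$$
Y_1:=\mathcal DYV\diag(\la-\mu,1)^{-1}
$$
is entire and has determinant $1$, so it is a fundamental matrix of the new equation. We have $\mathcal DY\Pi^{-1}=Y_1\Pi_1^{-1}$ and $\det\Pi_1=\det\Pi/(\la-\mu)$.

Start with $Y^0$ and $\Pi=QU_r^{-1}$, so that $\det\Pi=Q^2$. After $2p$ steps we reach a polynomial matrix $\Pi_{2p}$ with determinant $1$. Thus
$$
(-1)^pY_{2p}\Pi_{2p}^{-1}=PY^0U_r,\qquad P:=(-1)^pQ^{-1}\mathcal D_{2p}\cdots\mathcal D_1,
$$
is a fundamental matrix of an equation with poles. For any two matrices of the form \eqref{D},
$$
-\mathcal D_2\mathcal D_1=\la\begin{bmatrix}1&0\\w_2-v_1&1\end{bmatrix}+O(1),\qquad \la\to\iy,
$$
so $P$ has the required form. For the second assertion, start with the given transform and $\Pi=\left[\begin{smallmatrix}\la-\mu&c\\0&\la-\mu\end{smallmatrix}\right]$, and use $U_rU_{r'}=U_{r+r'}$.
\end{proof}

For an entire function $f$, put
$$
\Omega(f):=\frac1{2\pi i}\oint r(\xi)f(\xi)\,d\xi,
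$$
where the contour encloses all the poles of $r$. This number depends only on the remainder of $f$ modulo $Q$, which is a polynomial of degree less than $p$. We identify such polynomials with the columns of their coefficients. Let $e(x)\in\mathbb C^p$ be the remainder of $\vv^0(x,\cdot)$, and define
\begin{equation}\label{d}
\mathscr C:=[\Omega(\xi^{j+k})]_{j,k=0}^{p-1},\qquad G(x):=\int_0^xe(s)e(s)^T\,ds,\qquad d(x):=\det(I+G(x)\mathscr C).
\end{equation}
Then $d\in C^1(\mathbb R)$ and $d(0)=1$. For $x\in[0,\pi]$, $d(x)$ is the determinant of $I+\mathcal F_x$, where $\mathcal F_x$ is the finite-rank operator in $L_2(0,x)$ with the symmetric kernel
$$
e(s)^T\mathscr Ce(s')=\Omega\bigl(\vv^0(s,\cdot)\vv^0(s',\cdot)\bigr).
$$
We also need the function
\begin{equation}\label{D0}
D^0(x,\la,\xi):=\frac{\langle\vv^0(x,\la),\vv^0(x,\xi)\rangle}{\la-\xi}=\int_0^x\vv^0(s,\la)\vv^0(s,\xi)\,ds.
\end{equation}
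If $g$ is the remainder of an entire function $f$, then $\Omega(D^0(x,\la,\cdot)f)$, as a function of $\la$, has the remainder $G(x)\mathscr Cg$.

\begin{lem}\label{lem:hom}
If $d(x)=0$, then there is a rational row vector $b(\la)\not\equiv0$ with $b(\iy)=0$ such that $bY^0(x,\cdot)U_r$ is entire.
\end{lem}

\begin{proof}
Let $g\ne0$ and $g+G(x)\mathscr Cg=0$. Let $b$ be the sum of the principal parts of the row $rg\,(-\vv^{0[1]},\vv^0)$, where $g$ is regarded as a polynomial. Then $b=rg\,(-\vv^{0[1]},\vv^0)+\beta$ with an entire row $\beta$. Writing $b$ as a Cauchy integral and using \eqref{D0}, we find that the function
$$
\gamma:=b\vec\vv^{\,0}=-\Omega(D^0(x,\la,\cdot)g)
$$
is entire and has the remainder $-G(x)\mathscr Cg=g$. In particular, $b\not\equiv0$. Since $\langle\vv^0,S^0\rangle=1$, the function $b(\vec S^0-r\vec\vv^{\,0})=r(g-\gamma)+\beta\vec S^0$ is entire as well.
\end{proof}

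\begin{lem}\label{lem:main}
For every $r$-transform, the following statements hold.

\smallskip

(a) If $x\notin Z$, then $d(x)\ne0$, and the remainder $f(x)$ of $\vv(x,\cdot)$ solves the system
\begin{equation}\label{main}
(I+G(x)\mathscr C)f(x)=e(x).
\end{equation}
Moreover,
\begin{equation}\label{phi}
\vv(x,\la)=\vv^0(x,\la)-\Bigl(\int_0^x\vv^0(s,\la)e(s)^T\,ds\Bigr)\mathscr Cf(x).
\end{equation}

(b) There is a function $c_0$, locally constant on $\mathbb R\setminus Z$, such that
\begin{equation}\label{sig}
\sigma=\sigma^0-2\frac{d'}{d}+c_0,\qquad \eta=\frac{d'}{d}-c_0.
\end{equation}

(c) If $a\in Z$ has index $\nu$, then $d(x)\sim c_\pm|x-a|^{\nu(\nu+1)/2}$ as $x\to a\pm0$, where $c_\pm\ne0$. Thus $Z$ is the zero set of $d$. Moreover, $\vv(\cdot,\mu)$ is unbounded near $a$ for some $\mu$.
\end{lem}

\begin{proof}
(a) Suppose that $d(x)=0$, and take $b$ from Lemma~\ref{lem:hom}. The row $bP^{-1}=bY^0U_rY^{-1}$ is entire and rational, and it vanishes at infinity. Hence $b\equiv0$, a contradiction.

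By \eqref{P}, the functions $P_{11}+r\vv\vv^{0[1]}$ and $P_{12}-r\vv\vv^0$ are entire. Taking the values of $P$ at infinity into account, we get, for large $|\la|$,
$$
P_{11}=1-\Omega\Bigl(\frac{\vv(x,\cdot)\vv^{0[1]}(x,\cdot)}{\la-\cdot}\Bigr),\qquad
P_{12}=\Omega\Bigl(\frac{\vv(x,\cdot)\vv^0(x,\cdot)}{\la-\cdot}\Bigr).
$$
Substitution into $\vv=P_{11}\vv^0+P_{12}\vv^{0[1]}$ gives $\vv(x,\la)=\vv^0(x,\la)-\Omega(D^0(x,\la,\cdot)\vv(x,\cdot))$, which is \eqref{phi}. Passing to the remainders, we obtain \eqref{main}.

(b) Expand
$$
P=\begin{bmatrix}1&0\\\eta&1\end{bmatrix}+\frac1\la\begin{bmatrix}p_1&\eps\\ *&p_2\end{bmatrix}+O(\la^{-2}).
$$
By the formula for $P_{12}$ and by \eqref{main},
\begin{equation}\label{eps}
\eps=\Omega(\vv^0\vv)=e^T\mathscr Cf=\operatorname{tr}\bigl((I+G\mathscr C)^{-1}ee^T\mathscr C\bigr)=d'/d.
\end{equation}
We have $P'=AP-PA^0$. Compare the terms of order $\la^0$ in the entries $(1,1)$ and $(2,1)$, and the terms of order $\la^{-1}$ in the entry $(1,2)$:
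\begin{gather*}
\sigma-\sigma^0+\eta+\eps=0,\\
\eta'=(\sigma^0)^2-\sigma^2-(\sigma+\sigma^0)\eta+p_2-p_1,\qquad
\eps'=(\sigma+\sigma^0)\eps+p_2-p_1.
\end{gather*}
Hence $(\eps-\eta)'=(\sigma+\sigma^0)(\sigma-\sigma^0+\eta+\eps)=0$, and \eqref{sig} holds with $c_0=\eps-\eta$.

(c) By \eqref{pole} and \eqref{sig}, the function $d'/d-\nu(\nu+1)/(2t)$ belongs to $L_2$ near $a$. Integration gives the asymptotics of $d$. Near $a$ we have $\vv=c_1(\la)\chi+c_2(\la)\theta$ with entire $c_1$, $c_2$. If $c_1\equiv0$, then $d'/d$ is bounded near $a$ by \eqref{eps}, which contradicts these asymptotics. So it suffices to take $\mu$ with $c_1(\mu)\ne0$.
\end{proof}

We regard \eqref{main} as the {\it main equation} of Inverse Problem~\ref{ip:1}. The next lemma computes its defect.

\begin{lem}\label{lem:ker}
For every $r$-transform and every $a\in(0,\pi)$,
$$
\dim\ker(I+\mathcal F_a)=\lceil\nu(a)/2\rceil.
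$$
If this number is positive, then there are infinitely many $n$ such that adding $c/(\la-\la_n^0)$ to $r$, with any $c\ne0$, reduces it by one.
\end{lem}

\begin{proof}
Put $k:=\dim\ker(I+\mathcal F_a)$ and $\nu:=\nu(a)$. By Lemma~\ref{lem:main}(c), $\nu$ depends only on $r$, and $k=0$ if and only if $\nu=0$. Call the addition of $c/(\la-\mu)$ to $r$ an elementary change. It adds the rank-one operator $g\mapsto cg^0(\mu)\vv^0(\cdot,\mu)$ to $\mathcal F_a$, where $g$ is extended by zero and $g^0$ is defined in \eqref{pars}. So it changes $k$ by at most $1$. By Lemmas~\ref{lem:ex} and~\ref{lem:dar}, it changes $\nu$ by at most $2$.

Let $k>0$ and $0\ne h\in\ker(I+\mathcal F_a)$. By Lemma~\ref{lem:small}, $h^0(\mu)\ne0$ for infinitely many $\mu=\la_n^0$. Make an elementary change with such $\mu$ and $c\ne0$, and let $g$ belong to the new kernel. Multiplying the equation for $g$ by $h$, integrating, and using the symmetry of $\mathcal F_a$, we get $cg^0(\mu)h^0(\mu)=0$. Thus the new kernel is the hyperplane $g^0(\mu)=0$ in the old one, which proves the second assertion. After $k$ such changes the index becomes zero. Hence $\nu\le2k$.

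Now let $\nu>0$, and choose $\mu$ for which $\vv(\cdot,\mu)$ is unbounded near $a$. Carry out the construction of Lemma~\ref{lem:ex} for $\Pi=\left[\begin{smallmatrix}\la-\mu&c\\0&\la-\mu\end{smallmatrix}\right]$. In the first step, we can take $V=I$ and $u=\vv(\cdot,\mu)$. The index becomes $\nu-1$, the matrix $Y_1$ does not depend on $c$, and $\Pi_1=\left[\begin{smallmatrix}1&c\\0&\la-\mu\end{smallmatrix}\right]$. In the second step, $\vec u=Y_1(x,\mu)(-c,1)^T$. This solution tends to zero at $a$ for at most one value of $c$. For all other $c$, the index becomes $\max\{\nu-2,0\}$. After $\lceil\nu/2\rceil$ such changes the kernel becomes trivial. Hence $k\le\lceil\nu/2\rceil$.
\end{proof}

\section{Necessary and sufficient conditions}

We first characterize the spectral data of problems with poles. Then we locate the poles, give a reconstruction algorithm, and return to the class $\sigma\in L_2(0,\pi)$. The section ends with the inverse problem by two spectra.

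\begin{thm}\label{thm:nsc}
A sequence $\SD=\{\la_n,\al_n\}_{n\ge0}$ is the spectral data of a problem with poles if and only if it is admissible. This problem is unique.
\end{thm}

Necessity and uniqueness are given by Lemma~\ref{lem:nec} and Theorem~\ref{thm:uniq}. To prove sufficiency, let $\SD$ be admissible. Choose $N$ and a problem $L^0$ from Lemma~\ref{lem:small} so that, for $n>N$, the number $\la_n$ occurs in $\SD$ only once and $(\la_n^0,\al_n^0)=(\la_n,\al_n)$. It suffices to take a large $N$ and to put $(\la_n^0,\al_n^0)=(n^2,\tilde\al_n)$ for $n\le N$. Let $M_N$ be the sum of the expressions \eqref{pp} over the distinct values among $\la_0,\dots,\la_N$. Define
\begin{equation}\label{r}
r:=M_N-\sum_{n=0}^N\frac{\al_n^0}{\la-\la_n^0},\qquad M:=M^0+r,\qquad \Lambda:=\prod_{n=0}^N\frac{\la-\la_n}{\la-\la_n^0}.
\end{equation}
The function $M$ has exactly the prescribed principal parts. By condition (i), its poles coincide, with multiplicities, with the zeros of the entire function $\Lambda\Delta^0$. Note that
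\begin{equation}\label{Phi0}
\vec S^0-r\vec\vv^{\,0}=\vec\Phi^0-M\vec\vv^{\,0},\qquad \vec\Phi^0(\pi,\la)=-\frac{(1,-H^0)^T}{\Delta^0(\la)}.
\end{equation}

\begin{lem}\label{lem:pi}
For the function $r$ defined by \eqref{r}, $d(\pi)\ne0$.
\end{lem}

\begin{proof}
Suppose the contrary, and take $b=(b_1,b_2)$ from Lemma~\ref{lem:hom} for $x=\pi$. By \eqref{Phi0}, the functions
$$
\gamma:=b\vec\vv^{\,0}(\pi,\cdot),\qquad \frac{b_1-H^0b_2}{\Delta^0}+M\gamma
$$
are entire. Multiplying the second one by $\Lambda\Delta^0$, we see that the rational function $\Lambda(b_1-H^0b_2)$ is entire. It vanishes at infinity, so $b_1=H^0b_2$. Then $\gamma=b_2\Delta^0$, and $M\gamma$ is entire. The latter means that $\gamma/(\Lambda\Delta^0)=b_2/\Lambda$ is entire. Hence $b_2\equiv0$ and $b\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
Take an $r$-transform of $L^0$. By Lemmas~\ref{lem:main}(c) and~\ref{lem:pi}, the points $0$ and $\pi$ are not poles, and there are finitely many poles between them. Adding a locally constant function to $\sigma$ does not change the solutions and preserves the form of \eqref{P}. So we may assume that $c_0\equiv d'(0)$ in \eqref{sig}. Then $\eta(0)=0$.

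The matrix $Y(0,\la)=P(0,\la)U_r$ is entire and rational, and it tends to $I$ at infinity. Therefore $Y(0,\la)\equiv I$, so $\vv$ and $S$ satisfy the initial conditions of Section~1. Put $\Phi:=S+M\vv$. By \eqref{P}, $\vec\Phi=P\vec\Phi^0$. Using \eqref{Phi0}, we get
$$
\Lambda\Delta^0\,\vec\Phi(\pi,\la)=-\Lambda P(\pi,\la)(1,-H^0)^T.
$$
The left-hand side is entire. The right-hand side is rational and tends to $-(1,-H)^T$ at infinity, where $H:=H^0-\eta(\pi)$. Hence both sides are constant, and $\Phi^{[1]}(\pi,\la)+H\Phi(\pi,\la)\equiv0$.

Let $L$ be the boundary value problem \eqref{bc} on $[0,\pi]$ for the constructed equation and this $H$. Then $\Phi$ is the Weyl solution of $L$, and $M$ is its Weyl function. By Lemma~\ref{lem:nec}, the poles of $M$ are the eigenvalues of $L$ with their multiplicities. Thus $\SD$ is the spectral data of $L$.
\end{proof}

By Lemma~\ref{lem:app} and the necessity part, every finite configuration of poles and indices is produced by some admissible sequence.

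\begin{thm}\label{thm:det}
Let $\SD$ be admissible, let $L$ be the problem with the spectral data $\SD$, and let $d$ be defined by \eqref{r} and \eqref{d}.

\smallskip

(a) The function $d$ has finitely many zeros in $[0,\pi]$, and they are exactly the poles of $L$. The order of a zero $a$ is $\nu(a)(\nu(a)+1)/2$. In particular, $\SD$ is the spectral data of a problem with $\sigma\in L_2(0,\pi)$ if and only if $d$ has no zeros in $(0,\pi)$.

\smallskip

(b) The coefficients of $L$ are given by
\begin{equation}\label{rec}
\sigma(x)=\sigma^0(x)-2\frac{d'(x)}{d(x)}+d'(0),\qquad H=H^0-\frac{d'(\pi)}{d(\pi)}+d'(0).
\end{equation}

(c) If $\SD$ is simple, then
$$
\dim\ker(I+\tilde R(x))=\lceil\nu(x)/2\rceil,\qquad x\in[0,\pi].
$$
The operator $I+\tilde R(x)$ has a bounded inverse for all $x$ except the finitely many poles of $L$.
\end{thm}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:main} and the proof of Theorem~\ref{thm:nsc}. To prove (c), let $g,h\in L_2(0,x)$. By \eqref{trans}, $g^0(\rho^2)=\widehat{Wg}(\rho)$, where $(Wg)(s):=g(s)+\int_s^x\mathscr K(s',s)g(s')\,ds'$ is an automorphism of $L_2(0,x)$. Using \eqref{form}, \eqref{pars}, and \eqref{r}, we get
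$$
\int_0^xWh\,(I+F_x)Wg\,ds=\sum_{n=0}^\iy\al_ng^0(\la_n)h^0(\la_n)=\int_0^xgh\,ds+\Omega(g^0h^0)=\int_0^xh\,(I+\mathcal F_x)g\,ds.
$$
So the kernels of $I+\tilde R(x)$, $I+F_x$, and $I+\mathcal F_x$ have the same dimension. It is given by Lemma~\ref{lem:ker} for $0<x<\pi$, and it is zero at the endpoints because $d(0)d(\pi)\ne0$. Since $F_x$ is compact, triviality of the kernel implies bounded invertibility.
\end{proof}

The proofs lead to the following procedure.

\begin{alg}
Let an admissible sequence $\SD$ be given.
\begin{enumerate}
\item For a large $N$, replace the terms of $\SD$ with $n\le N$ by those of $\tilde\SD$, and recover $L^0$ by the algorithm of \cite[Section~5]{B21}.
\item Form $r$ by \eqref{r} and $\mathscr C$, $G$, $d$ by \eqref{d}.
\item Find the poles and their indices from the zeros of $d$. Find $\sigma$ and $H$ by \eqref{rec}.
\item Solve \eqref{main} and find $\vv$ by \eqref{phi}.
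\end{enumerate}
The last step fixes the matching conditions. Indeed, at each pole $\theta$ is determined by $\sigma$, and, by Lemma~\ref{lem:main}(c), $\vv$ and $\theta$ span the solutions for all $\la$ outside a discrete set.
\end{alg}

We now show that poles are exceptional.

\begin{thm}\label{thm:gen}
Let $\SD$ be admissible, let $a_1,\dots,a_m$ be the poles of the corresponding problem $L$, and put $k_j:=\lceil\nu(a_j)/2\rceil$.

\smallskip

(a) There is a set $\mathcal I$ of at most $k_1+\dots+k_m$ indices, which can be taken arbitrarily large, with the following property. For all $c\in\mathbb C^{\mathcal I}$ outside a closed set of Lebesgue measure zero, replacing $\al_n$ by $\al_n+c_n$, $n\in\mathcal I$, gives the spectral data of a pole-free problem $L_c$. As $c\to0$, we have $H_c\to H$, and $\sigma_c-\sigma\to0$, $\vv_c-\vv\to0$ uniformly on compact subsets of $[0,\pi]\setminus Z$. Here $\sigma$ and $H$ are given by \eqref{rec}, and $\la$ is fixed.

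\smallskip

(b) The data of a pole-free problem cannot be obtained by changing fewer than $\max_jk_j$ weight numbers of simple eigenvalues.

\smallskip

(c) In the set of simple admissible sequences with the metric $\dist$, the spectral data of pole-free problems form an open dense subset.
\end{thm}

\begin{proof}
(a) For the perturbed data we keep the same $L^0$, increasing $N$ if necessary. Then $r$ is replaced by $r+\sum_{n\in\mathcal I}c_n/(\la-\la_n)$. The determinant $d(x,c)$ is a polynomial in $c$ whose coefficients belong to $C^1(\mathbb R)$. Applying Lemma~\ref{lem:ker} $k_j$ times, we find a set $\mathcal I_j$ of $k_j$ arbitrarily large indices such that $d(a_j,c)\ne0$ for some $c$ supported on $\mathcal I_j$. Put $\mathcal I:=\bigcup_j\mathcal I_j$. If $x\in[0,\pi]$ is not a pole of $L$, then $d(x,0)\ne0$. Thus $d(x,\cdot)\not\equiv0$ for every $x\in[0,\pi]$.

The set $\mathcal E$ of all $c$ such that $d(x,c)=0$ for some $x\in[0,\pi]$ is closed. At any such zero $(x,c)$, there are a multi-index $\beta$ and $n\in\mathcal I$ such that
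$$
\partial_c^\beta d(x,c)=0,\qquad \partial_{c_n}\partial_c^\beta d(x,c)\ne0.
$$
By the implicit function theorem, these two conditions define a $C^1$ submanifold of $\mathbb R\times\mathbb C^{\mathcal I}$ of real dimension $2|\mathcal I|-1$. Its projection to $\mathbb C^{\mathcal I}$ has measure zero. Only finitely many pairs $(\beta,n)$ occur, so $\mathcal E$ has measure zero. If $c\notin\mathcal E$ and $c_n\ne-\al_n$ for $n\in\mathcal I$, then the perturbed data are admissible, and $L_c$ is pole-free by Theorem~\ref{thm:det}(a). The convergence follows from \eqref{rec}, \eqref{main}, and \eqref{phi}.

(b) Changing $k$ such weight numbers perturbs $\mathcal F_{a_j}$ by an operator of rank at most $k$. By Lemma~\ref{lem:ker}, the point $a_j$ remains a pole if $k<k_j$ and the new data are admissible.

(c) Density follows from (a). Since $F_\pi$ is compact, its compressions $F_x$, regarded as operators in $L_2(0,\pi)$, are norm continuous in $x$. For a pole-free problem, the inverses $(I+F_x)^{-1}$ are therefore uniformly bounded. By \eqref{lip}, invertibility for all $x$ persists for nearby data, and Proposition~\ref{prop:B} applies.
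\end{proof}

Finally, let $\{\mu_n\}_{n\ge0}$ be the zeros of $\Psi(0,\la)$, counted with multiplicities. They are the eigenvalues for the boundary conditions $y(0)=0$, $y^{[1]}(\pi)+Hy(\pi)=0$.

\begin{cor}\label{cor:two}
Two complex sequences $\{\la_n\}_{n\ge0}$ and $\{\mu_n\}_{n\ge0}$ are the two spectra of a problem with poles if and only if
$$
\la_n\ne\mu_k\quad(n,k\ge0),\qquad \sqrt{\la_n}=n+\varkappa_n,\qquad \sqrt{\mu_n}=n+\tfrac12+\varkappa_n.
$$
This problem is unique.
\end{cor}

\begin{proof}
Necessity follows from \eqref{asy} as in Lemma~\ref{lem:nec}. Conversely, put
$$
M(\la):=\frac{\cot\rho\pi}{\rho}\,\Theta(\la),\qquad \Theta(\la):=\prod_{k=0}^\iy\frac{\la-\mu_k}{\la-(k+\frac12)^2}\cdot\frac{\la-k^2}{\la-\la_k}.
$$
The function $M$ has the zeros $\mu_k$ and the poles $\la_k$. The function $\Theta$ is a quotient of two products of the form
$$
\prod_{k=0}^\iy\Bigl(1-\frac{\varkappa_k}{\rho-\omega_k}\Bigr)\Bigl(1+\frac{\varkappa_k}{\rho+\omega_k}\Bigr),\qquad \omega_k=k+\tfrac12\ \text{ or }\ \omega_k=k.
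$$
By the Cauchy-Schwarz inequality, these products tend to $1$ as $\rho\to\iy$ with $\rho$ at distance at least $\frac14$ from $\frac12\mathbb Z$. On the circle $|\rho-n|=\frac14$ with large $n$, the logarithm of each product equals
$$
\sum_{k\ne n}\Bigl(\frac{\varkappa_k}{n+\omega_k}-\frac{\varkappa_k}{n-\omega_k}\Bigr)+O\Bigl(\sum_{k=0}^\iy\frac{|\varkappa_k|}{1+(n-k)^2}\Bigr).
$$
By Hilbert's and Young's inequalities, both terms form sequences in $l_2$. Hence \eqref{res} shows that the poles and principal parts of $M$ form an admissible sequence. Since $M\to0$ on the circles $|\rho|=n+\frac14$, it is the sum of its principal parts. By Theorem~\ref{thm:nsc} and Lemma~\ref{lem:nec}, $M$ is the Weyl function of a problem with poles, and this problem has the given spectra.

If $M^*$ is the Weyl function of another problem with these spectra, then $M^*/M$ is entire and tends to $1$ on the same circles. So $M^*=M$, and Theorem~\ref{thm:uniq} applies.
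\end{proof}

\section{Appendix}

Here we prove the local statement that was used in Definition~\ref{def:poles} and in Lemma~\ref{lem:dar}.

\begin{lem}\label{lem:app}
Suppose that \eqref{pole} holds with an integer $\nu\ge0$. Then a Frobenius pair $(\chi,\theta)$ exists. All Frobenius pairs are obtained from it by replacing $\chi$ with $\chi+p_\pm(\la)\theta$ for $\pm t>0$, where $p_\pm$ are arbitrary polynomials of degree at most $\nu$. For every pair, $\partial_\la^\nu\chi=O(t^\nu)$ uniformly for $\la$ in compact sets, and, for each fixed $\la$,
\begin{equation}\label{logd}
\frac{\chi'}{\chi}+\frac\nu t\in L_2,\qquad \frac{\theta'}{\theta}-\frac{\nu+1}{t}\in L_2\qquad\text{near } a.
\end{equation}
\end{lem}

\begin{proof}
Let $a=0$. By reflection, it suffices to consider $0<t<t_0$ with a small $t_0$. We use Hardy's inequalities: if $k\in L_2(0,t_0)$, then $t^{-1}\int_0^t|k|\,ds$ and $\int_t^{t_0}s^{-1}|k|\,ds$ belong to $L_2(0,t_0)$.

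{\it Step 1: $\la=0$.} Put $m:=\nu+1$ and $\sigma_1:=\sigma+\nu(\nu+1)/t$. We seek a solution with $y'/y=m/t+g$, $g\in L_2$. Then $y^{[1]}/y=m^2/t+h$, where $h=g-\sigma_1$. The Riccati equation $(y^{[1]}/y)'=-(y'/y)^2$ becomes $h'+2mh/t=-2m\sigma_1/t-g^2$. It is satisfied if
$$
g(t)=\sigma_1(t)-2mt^{-2m}\int_0^ts^{2m-1}\sigma_1(s)\,ds-t^{-2m}\int_0^ts^{2m}g^2(s)\,ds.
$$
The first two terms on the right have $L_2(0,t_0)$-norm at most $C\|\sigma_1\|_{L_2(0,t_0)}$. The third one maps the unit ball of $L_2(0,t_0)$ into $L_2(0,t_0)$ with the Lipschitz constant $2\sqrt{t_0}$ and vanishes for $g=0$. So, for small $t_0$, the contraction principle gives a solution $g$. Put
$$
\theta_0:=t^mv_0,\qquad v_0:=\exp\int_0^tg\,ds,\qquad \chi_0:=(2\nu+1)\theta_0\int_t^{t_0}\theta_0^{-2}\,ds.
$$
Then $\langle\chi_0,\theta_0\rangle=2\nu+1$.

Consider the class of bounded functions of the form $1+tk(t)$, where $k\in L_2$ and $tk(t)\to0$ as $t\to0$. It is closed under multiplication and, by the first Hardy inequality, contains $v_0^{\pm2}$. Write $v_0^{-2}=1+tk$. Then
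$$
\frac{\chi_0\theta_0}{tv_0^2}=1-\Bigl(\frac t{t_0}\Bigr)^{2\nu+1}+(2\nu+1)t^{2\nu+1}\int_t^{t_0}s^{-2\nu-1}k(s)\,ds.
$$
The last term is bounded by $Ct\int_t^{t_0}s^{-1}|k|\,ds=O(\sqrt t)$. By the second Hardy inequality, $\chi_0\theta_0/t$ belongs to our class. The same is true for $y\theta_0/t$, where $y=\chi_0+c\theta_0$ and $c$ is any constant. Hence $y\sim t^{-\nu}$, and
$$
\frac{\theta_0'}{\theta_0}-\frac{y'}{y}-\frac{2\nu+1}{t}=\frac{2\nu+1}{y\theta_0}-\frac{2\nu+1}{t}\in L_2\quad\text{near } 0.
$$
This proves \eqref{logd} for $\la=0$ and all solutions with the leading terms $t^{-\nu}$ and $t^{\nu+1}$. The case of any fixed $\la$ follows on replacing $\sigma$ by $\sigma-\la t$.

{\it Step 2: series in $\la$.} If $|f|\le t^j$ with $j\ge\nu$, then
$$
(\mathcal Gf)(t):=\frac1{2\nu+1}\int_0^t\bigl(\chi_0(t)\theta_0(s)-\theta_0(t)\chi_0(s)\bigr)f(s)\,ds
$$
satisfies $\ell\mathcal Gf=f$ and $|\mathcal Gf|\le Ct^{j+2}/(j-\nu+1)$, where $C$ does not depend on $j$. For $1\le k\le\nu$, put
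$$
\chi_k:=\frac1{2\nu+1}\Bigl(\chi_0\int_0^t\theta_0\chi_{k-1}\,ds+\theta_0\int_t^{t_0}\chi_0\chi_{k-1}\,ds\Bigr).
$$
Then $\ell\chi_k=\chi_{k-1}$, and induction gives $\chi_k=O(t^{2k-\nu})$. Next, put $\chi_k:=\mathcal G\chi_{k-1}$ for $k>\nu$ and $\theta_k:=\mathcal G\theta_{k-1}$ for $k\ge1$. We obtain
$$
|\chi_{\nu+k}|\le\frac{C^{k+1}t^{\nu+2k}}{k!},\qquad |\theta_k|\le\frac{C^{k+1}t^{\nu+1+2k}}{k!},\qquad k\ge0.
$$
So the series $\chi:=\sum_k\la^k\chi_k$ and $\theta:=\sum_k\la^k\theta_k$ converge for all $\la$. The same holds for the series of quasi-derivatives, which are obtained by replacing $\chi_0(t)$ and $\theta_0(t)$ in $\mathcal G$ by their quasi-derivatives. The sums solve \eqref{eqv} and satisfy \eqref{frob} and $\partial_\la^\nu\chi=O(t^\nu)$.

{\it Step 3: other pairs.} Any two solutions that are entire in $\la$ and have the leading terms in \eqref{frob} must be $\chi+p(\la)\theta$ and $\theta$, where $p$ is entire. By Cauchy's estimates,
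$$
\partial_\la^{\nu+1}(p\theta)=\bigl(p^{(\nu+1)}(\la)+o(1)\bigr)t^{\nu+1}.
$$
Hence the last condition in \eqref{frob} holds if and only if $p$ is a polynomial of degree at most $\nu$. The estimate $\partial_\la^\nu\chi=O(t^\nu)$ is preserved when $p\theta$ is added to $\chi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FY01}
G. Freiling, V. Yurko, {\it Inverse Sturm-Liouville Problems and Their Applications}, Nova Science Publishers, Huntington, NY, 2001.

\bibitem{PT87}
J. P\"oschel, E. Trubowitz, {\it Inverse Spectral Theory}, Academic Press, New York, 1987.

\bibitem{HM03}
R. O. Hryniv, Ya. V. Mykytyuk, Inverse spectral problems for Sturm-Liouville operators with singular potentials, Inverse Problems 19 (2003), 665--684.

\bibitem{B21}
N. P. Bondarenko, Solving an inverse problem for the Sturm-Liouville operator with a singular potential by Yurko's method, Tamkang J. Math. 52 (2021), 125--154. Statements are numbered as in arXiv:2004.14721.

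\bibitem{But07}
S. A. Buterin, On inverse spectral problem for non-selfadjoint Sturm-Liouville operator on a finite interval, J. Math. Anal. Appl. 335 (2007), 739--749.

\bibitem{Tk02}
V. Tkachenko, Non-selfadjoint Sturm-Liouville operators with multiple spectra, Oper. Theory Adv. Appl. 134, Birkh\"auser, Basel, 2002, 403--414.

\bibitem{AHM08}
S. Albeverio, R. Hryniv, Ya. Mykytyuk, On spectra of non-self-adjoint Sturm-Liouville operators, Selecta Math. (N.S.) 13 (2008), 571--599.

\bibitem{BSY13}
S. A. Buterin, C.-T. Shieh, V. A. Yurko, Inverse spectral problems for non-selfadjoint second-order differential operators with Dirichlet boundary conditions, Bound. Value Probl. 2013, Article 180.

\bibitem{B24}
N. P. Bondarenko, Uniform stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator, arXiv:2409.16175.

\bibitem{B26}
N. P. Bondarenko, Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

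\bibitem{Crum55}
M. M. Crum, Associated Sturm-Liouville systems, Quart. J. Math. Oxford 6 (1955), 121--127.

\bibitem{GT96}
F. Gesztesy, G. Teschl, On the double commutation method, Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

\bibitem{AHM07}
S. Albeverio, R. Hryniv, Ya. Mykytyuk, Inverse spectral problems for Bessel operators, J. Differential Equations 241 (2007), 130--159.

\bibitem{Gul20}
N. J. Guliyev, Inverse square singularities and eigenparameter dependent boundary conditions are two sides of the same coin, arXiv:2001.00061.

\bibitem{Yur97}
V. A. Yurko, Integral transforms connected with differential operators having singularities inside the interval, Integral Transforms Spec. Funct. 5 (1997), 309--322.

\bibitem{LLS04}
H. Langer, M. Langer, Z. Sasv\'ari, Continuations of Hermitian indefinite functions and corresponding canonical systems: an example, Methods Funct. Anal. Topology 10 (2004), 39--53.

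\bibitem{LW09}
M. Langer, H. Woracek, Dependence of the Weyl coefficient on singular interface conditions, Proc. Edinburgh Math. Soc. 52 (2009), 445--487.

\bibitem{KW10}
M. Kaltenb\"ack, H. Woracek, Pontryagin spaces of entire functions VI, Acta Sci. Math. (Szeged) 76 (2010), 511--560.

\bibitem{SW85}
G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{GN14}
P. G. Grinevich, S. P. Novikov, Spectral meromorphic operators and nonlinear systems, arXiv:1409.6349.

\bibitem{HM04}
R. O. Hryniv, Ya. V. Mykytyuk, Transformation operators for Sturm-Liouville operators with singular potentials, Math. Phys. Anal. Geom. 7 (2004), 119--149.

\end{thebibliography}

\end{document}
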